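\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[Large almost discretely Lindel\"of spaces]{Large first-countable almost discretely Lindel\"of Hausdorff spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 54A25, 54D20; Secondary: 54A35, 03E35, 54D10}

\keywords{Cardinal inequality, Lindel\"of space, Arhangel'skii Theorem, discrete set, forcing, elementary submodel}

\begin{document}

\begin{abstract}
A space is \emph{almost discretely Lindel\"of} if each of its discrete subsets lies in a Lindel\"of subspace. Juh\'asz, Tkachuk and Wilson showed that a first-countable Hausdorff space of this kind has at most $2^{\mathfrak c}$ points, and asked whether it has at most $\mathfrak c$. Bella and Spadaro answered affirmatively under $2^{<\mathfrak c}=\mathfrak c$. We show that the question is independent of ZFC: consistently, the bound $2^{\mathfrak c}$ is attained. If $\lambda$ is the least cardinal with $2^\lambda>\mathfrak c$, then the answer is positive when $\mathfrak c<\lambda^{+\omega}$, and can be negative when $\mathfrak c=\lambda^{+\omega+1}$.
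\end{abstract}

\maketitle

\section{Introduction}

By Arhangel'skii's Theorem \cite{A}, a first-countable Lindel\"of Hausdorff space has at most $\mathfrak c$ points. It is natural to ask whether the same bound holds when the Lindel\"of property is only tested on discrete sets.

Following Juh\'asz, Tkachuk and Wilson \cite{JTW}, we call a space $X$ \emph{almost discretely Lindel\"of} if every discrete subset of $X$ is contained in a Lindel\"of subspace of $X$. Those authors obtained the bound $2^{\mathfrak c}$ for the cardinality of first-countable Hausdorff spaces with this property, and asked whether it can be lowered to $\mathfrak c$.

Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} showed that it can for regular spaces, and Bella and Spadaro \cite{BS} extended this to Urysohn spaces. For Hausdorff spaces, Theorems 8 and 9 of \cite{BS} need the assumption $2^{<\mathfrak c}=\mathfrak c$. They state that an almost discretely Lindel\"of Hausdorff space $X$ has at most $\mathfrak c$ points if it is sequential with $\psi(X)\leq\mathfrak c$, or if $\psi_c(X)\cdot t(X)=\omega$. Question 1 of \cite{BS} asks whether these two theorems hold in ZFC. Recently Fernandes and Messias \cite{FM} settled a related problem: in ZFC, $|X|\leq 2^{\chi(X)}$ for every Hausdorff space in which strongly discrete sets have Lindel\"of closures.

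We show that for almost discretely Lindel\"of spaces some set-theoretic assumption is necessary. It is consistent that $\mathfrak c=\aleph_{\omega+1}$ and there is a first-countable almost discretely Lindel\"of Hausdorff space of cardinality $2^{\mathfrak c}$ (Theorem \ref{mainthm}). No large cardinals are used. So the question of \cite{JTW} is independent of ZFC, the bound $2^{\mathfrak c}$ is optimal, and both parts of Question 1 of \cite{BS} have a negative answer.

In the last section we weaken the assumption of \cite{BS} for first-countable spaces. Let $\lambda$ be the least cardinal with $2^\lambda>\mathfrak c$, so that $2^{<\mathfrak c}=\mathfrak c$ means $\mathfrak c=\lambda$. We prove that $\mathfrak c<\lambda^{+\omega}$ suffices (Theorem \ref{posthm}). This is sharp, since for every regular uncountable $\lambda$ our example can be obtained with $\mathfrak c=\lambda^{+\omega+1}$.

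Our space is almost discretely Lindel\"of because, for a cardinal $\mu$ of countable cofinality, its discrete subsets have size at most $\mu$ and all its subsets of that size lie in Lindel\"of subspaces. Fernandes, Mezabarba and Rodrigues \cite{FMR} use the same scheme for their discretely Lindel\"of non-Lindel\"of space, which is not first-countable and is built quite differently. Our other ingredients are a Bernstein-type recursion, a variant of the usual forcing for adding a Kurepa tree, and a finite interpolation condition in the spirit of Freese and Nation \cite{FN}.

We follow \cite{J} for cardinal functions, \cite{Je} for forcing and \cite{D} for elementary submodels. A \emph{real} is an element of $2^\omega$. If $\gamma$ is zero or a limit ordinal and $n<\omega$, then $\gamma+n$ has the parity of $n$.

For transfinite binary sequences $s$ and $t$, let $\Delta(s,t)$ be the first ordinal at which they differ. If one extends the other we put $\Delta(s,t)=\infty$, which is larger than every ordinal. For $s,t,u$ of the same length we have:
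\begin{equation}\label{ultra}
\text{if }\Delta(s,t)\neq\Delta(t,u),\text{ then }\Delta(s,u)=\min\{\Delta(s,t),\Delta(t,u)\};
\end{equation}
\begin{equation}\label{binary}
\text{if }s\neq t\text{ and }\Delta(s,u)\geq\Delta(s,t),\text{ then }\Delta(s,t)\leq\Delta(t,u)\neq\Delta(s,u).
\end{equation}

\section{The main results}

Throughout this section $\mu$ is an uncountable cardinal of countable cofinality, and $\langle\lambda_i:i<\omega\rangle$ is a sequence of regular uncountable cardinals with supremum $\mu$ such that $\lambda_i^+<\lambda_{i+1}$. We first build a space from a combinatorial object, and then force that object to exist.

\begin{definition}\label{frame}
A \emph{frame} on a set $Z$ consists of injections $f_i:Z\to 2^{\lambda_i}$ and partial orders $\preceq_i$ on $Z$, for $i<\omega$, with the following properties. We write $\Delta_i(x,y)$ for $\Delta(f_i(x),f_i(y))$, and $x\sqsubseteq_k y$ if $x\preceq_i y$ for all $i\leq k$.
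\begin{enumerate}
\item[(F1)] Each set $T_i=\{f_i(z)\res\delta:z\in Z,\ \delta<\lambda_i\}$ has size at most $\mu$.
\item[(F2)] If $x\neq y$ have a common $\preceq_i$-upper bound, then $\Delta_i(x,y)$ is odd.
\item[(F3)] For every $k$, each subset of $Z$ of size $\mu^+$ contains distinct points $x,y$ with $x\sqsubseteq_k y$.
\item[(F4)] Each subset of $Z$ of size less than $\mu$ is contained in a set $Y\subseteq Z$ carrying functions $h:Y\to\omega$ and $F:Y\to[Y]^{<\omega}$ such that $x\in F(x)$ for all $x\in Y$, and for distinct $x,y\in Y$ and $i\geq\max\{h(x),h(y)\}$:
\end{enumerate}
\begin{equation}\tag{$*$}
\Delta_i(x,y)\text{ is even, and }\Delta_i(x,w)\geq\Delta_i(x,y)\text{ for some }w\in F(x)\cap F(y).
\end{equation}
\end{definition}

By \eqref{binary}, condition $(*)$ is symmetric in $x$ and $y$. By (F4), for distinct $x,y\in Z$ the ordinal $\Delta_i(x,y)$ is even for all but finitely many $i$.

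The orders will provide neighbourhoods of the points of $Z$ that are large enough to keep discrete sets small. To get Lindel\"of subspaces we add at most $\mathfrak c$ new points. The orders use the odd levels of the trees $T_i$ and the new points use the even levels, and this will make the space Hausdorff.

Assume that $\mu<\mathfrak c$ and that a frame on $Z$ is given. Fix an injection $e:\mu\to2^\omega$. For a finite sequence $A$ of reals, which we identify with its range when convenient, and for $t\in T_i$ and $k<\omega$, put
\begin{align*}
E_k(A)&=\{\alpha<\mu:\alpha\text{ is even and }e(\alpha)\res k=a\res k\text{ for some }a\in A\},\\
W_{i,k}(t,A)&=\{q\in Z:\Delta(f_i(q),t)\in E_k(A)\}.
\end{align*}
If $t=f_i(w)\res\delta$, then $q\in W_{i,k}(t,A)$ means that $\Delta_i(q,w)\in E_k(A)\cap\delta$.

Consider a sequence $y=\langle(t_i,A_i):m\leq i<\omega\rangle$, where $m<\omega$, $t_i\in T_i$ and $A_i$ is a finite sequence of reals. We denote its data by $m(y)$, $t_i(y)$ and $A_i(y)$, and set $A(y)=\bigcup_iA_i(y)$. Let
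$$N_k(y)=\{q\in Z:q\in W_{i,k}(t_i,A_i)\text{ whenever }m\leq i\leq k\}.$$
These sets decrease with $k$. A \emph{support} of $y$ is a finite set $R\subseteq Z$ such that for every $i\geq m$ there is $w\in R$ with $t_i\subseteq f_i(w)$. We call $y$ a \emph{code} if it has a support and every $N_k(y)$ is non-empty.

We regard the set $\mathcal C$ of codes as a subspace of
$$\bigoplus_{m<\omega}\ \prod_{i\geq m}\Big(T_i\times\bigoplus_{n<\omega}(2^\omega)^n\Big),$$
where each $T_i$ is discrete. This topology is used only for counting. A continuous map $\varphi:2^\omega\to\mathcal C$ is \emph{thin} if every real belongs to $A(\varphi(b))$ for at most countably many $b$. Since $|\mathcal C|\leq\mathfrak c$, there are at most $\mathfrak c$ thin maps. Given fewer than $\mathfrak c$ reals, a thin map has a value $y$ such that $A(y)$ avoids them. As $\mu<\mathfrak c$ and each $A(y)$ is countable, a recursion of length at most $\mathfrak c$ yields $K\subseteq\mathcal C$ such that:
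\begin{enumerate}
\item[(K1)] $K$ meets the range of every thin map;
\item[(K2)] the sets $A(y)$, $y\in K$, are pairwise disjoint and miss $e[\mu]$.
\end{enumerate}
For $y\in K$, (K2) gives $\bigcap_kE_k(A_i(y))=\emptyset$ for all $i\geq m(y)$. So $\bigcap_kN_k(y)=\emptyset$, and every $N_k(y)$ is infinite.

Let $X$ be the disjoint union of $Z$ and $K$. For $z\in Z$ put $m(z)=0$, $A_i(z)=\emptyset$ and $N_k(z)=\{z\}$, and call $\{z\}$ the support of $z$. Whenever a support $R(x)$ of $x\in X$ has been chosen, we fix points $w_i(x)\in R(x)$ for $i\geq m(x)$, with $w_i(x)=x$ if $x\in Z$ and $t_i(x)\subseteq f_i(w_i(x))$ if $x\in K$. For $x\in X$ define
\begin{align*}
U_k(x)={}&\{z\in Z:q\sqsubseteq_k z\text{ for some }q\in N_k(x)\}\\
&\cup\{y\in K:N_l(y)\subseteq N_k(x)\text{ for some }l\}.
\end{align*}
Clearly $x\in U_{k+1}(x)\subseteq U_k(x)$. If $z\in U_k(x)\cap Z$, then $U_k(z)\subseteq U_k(x)$, because $U_k(z)\subseteq Z$ and $\sqsubseteq_k$ is transitive. If $y\in U_k(x)\cap K$, then $U_l(y)\subseteq U_k(x)$ for all large $l$. So there is a first-countable topology on $X$ in which the sets $U_k(x)$ are open and form a base at $x$.

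\begin{lemma}\label{hausdorff}
$X$ is Hausdorff.
\end{lemma}

\begin{proof}
Let $x\neq x'$ have supports $R(x)$ and $R(x')$. Choose $i\geq m(x),m(x')$ such that $\Delta_i$ is even on all pairs of distinct points of $R(x)\cup R(x')$, and let $\beta=\Delta_i(w_i(x),w_i(x'))$. By (K2) there is $k\geq i$ such that $E_k(A_i(x))$ and $E_k(A_i(x'))$ are disjoint and do not contain $\beta$.

Take $q\in N_k(x)$ and $q'\in N_k(x')$, and put $\alpha=\Delta_i(q,w_i(x))$ and $\alpha'=\Delta_i(q',w_i(x'))$. Then $\alpha\in E_k(A_i(x))$ if $x\in K$, and $\alpha=\infty$ if $x\in Z$; likewise for $\alpha'$. So at least one of $\alpha,\beta,\alpha'$ is an ordinal, and those that are ordinals are even and pairwise distinct. By \eqref{ultra}, $\Delta_i(q,q')=\min\{\alpha,\beta,\alpha'\}$ is an even ordinal.

In particular $N_k(x)\cap N_k(x')=\emptyset$, so $U_k(x)\cap U_k(x')$ misses $K$. By (F2) it also misses $Z$.
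\end{proof}

\begin{lemma}\label{spread}
Every discrete subset of $X$ has size at most $\mu$.
\end{lemma}

\begin{proof}
Otherwise there are $k$ and a set $D$ of size $\mu^+$, contained in $Z$ or in $K$, such that $U_k(x)\cap D=\{x\}$ for all $x\in D$. The case $D\subseteq Z$ contradicts (F3). By (F1) there are at most $\mu$ sets of the form $N_k(y)$ with $y\in K$. So if $D\subseteq K$, two points of $D$ have the same $N_k$, and hence the same $U_k$, which is again impossible.
\end{proof}

\begin{lemma}\label{hull}
Every $B\subseteq X$ of size less than $\mu$ is contained in a Lindel\"of subspace of $X$.
\end{lemma}

\begin{proof}
Choose a support $R(x)$ for each $x\in B$. Take $Y$, $h$ and $F$ as in (F4) with $Y\supseteq\bigcup_{x\in B}R(x)$. Replacing $Y$ by the closure of this union under $F$, we may assume that $|Y|<\mu$. Fix $m_0$ with $|B|,|Y|<\lambda_{m_0}$. For $i\geq m_0$ choose $\delta_i<\lambda_i$ above $\Delta_i(v,w)$ for all distinct $v,w\in Y$, and above the length of $t_i(x)$ for all $x\in B\cap K$ with $m(x)\leq i$.

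Let $L$ consist of $B$ together with all $y\in K$ such that $m(y)\geq m_0$, $y$ has a support contained in $Y$, and $t_i(y)$ has length $\delta_i$ for all $i\geq m(y)$. For $y\in L\setminus B$ let $R(y)\subseteq Y$ be a support. Thus
\begin{equation}\label{below}
t_i(x)\subseteq f_i(w_i(x))\res\delta_i\quad\text{for }x\in L\cap K\text{ and }i\geq\max\{m_0,m(x)\}.
\end{equation}

Suppose that $\mathcal U$ is a cover of $L$ by open subsets of $X$ with no countable subcover. Call a subset of $L$ \emph{small} if it is covered by countably many members of $\mathcal U$, and \emph{large} otherwise. The small sets form a proper $\sigma$-ideal containing the singletons. We will find a point of $L$ all of whose neighbourhoods contain large sets, which is a contradiction.

For $x\in L$ let $J(x)=\bigcup\{F(v):v\in R(x)\}$, a finite set containing $R(x)$. Choose a large $Q\subseteq L$ on which $|J(x)|$ is constant and
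$$\max\big(\{m_0,m(x)\}\cup\{h(v):v\in J(x)\}\big)$$
has a constant value $m$. Let $R\subseteq Y$ be a maximal finite set such that $\{x\in Q:R\subseteq J(x)\}$ is large. Shrinking $Q$, we may assume that $R\subseteq J(x)$ for all $x\in Q$, and that $Q\cap R=\emptyset$. By maximality,
\begin{equation}\label{root}
\{x\in Q:v\in J(x)\}\text{ is small for every }v\in Y\setminus R.
\end{equation}

\noindent{\bf Claim 1.} Let $i\geq m$ and let $S\subseteq Q$ be large. There are a large $S'\subseteq S$, a point $w\in R$ and functions $g_1,\dots,g_n:S'\to2^\omega$ with small fibres that have the following property. If $x\in S'$, $k<\omega$ and $A=(a_1,\dots,a_n)$ satisfies $a_r\res k=g_r(x)\res k$ for all $r$, then
$$N_l(x)\subseteq W_{i,k}(f_i(w)\res\delta_i,A)\quad\text{for all large }l.$$

\begin{proof}[Proof of Claim 1]
We may assume that $A_i(x)$ has the same length $n'$ for all $x\in S$. For $r\leq n'$ let $g_r(x)$ be the $r$-th term of $A_i(x)$. These functions are injective by (K2). For $x$, $k$ and $A$ as in the statement we will then have
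\begin{equation}\label{inc}
E_l(A_i(x))\subseteq E_k(A)\quad\text{for all }l\geq k.
\end{equation}

Suppose first that $S'=\{x\in S:w_i(x)=w\}$ is large for some $w\in R$. Since $Q\cap R=\emptyset$, we have $S'\subseteq K$. The claim holds with $n=n'$, by \eqref{below} and \eqref{inc}.

Otherwise we may assume that $w_i(x)\notin R$ for all $x\in S$. For $v\in R$ put $\beta_v(x)=\Delta_i(w_i(x),v)$. This is an ordinal below $\delta_i$, and it is even by $(*)$. Suppose that $x,x'\in S$ and $\beta_v(x)=\beta_v(x')$ for all $v\in R$. Then $J(x')$ meets $J(x)\setminus R$. This is clear if $w_i(x)=w_i(x')$. If not, $(*)$ and \eqref{binary} give $v\in J(x)\cap J(x')$ with $\Delta_i(w_i(x),v)\neq\Delta_i(w_i(x'),v)$, and such a $v$ is not in $R$. By \eqref{root}, the functions $\beta_v$, $v\in R$, cannot all be constant on a large set.

Hence there are a large $S'\subseteq S$ and $w\in R$ such that $\beta_w\res S'$ has small fibres: otherwise we could pass to a large fibre of each $\beta_v$ in turn. Put $n=n'+1$ and $g_n=e\circ\beta_w$.

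Let $x$, $k$ and $A$ be as in the statement. Then $\beta_w(x)\in E_k(A)\cap\delta_i$, which settles the case $x\in Z$. If $x\in K$, take $l\geq i,k$ so large that $\beta_w(x)\notin E_l(A_i(x))$. For $q\in N_l(x)$, the ordinal $\alpha=\Delta_i(q,w_i(x))$ lies in $E_l(A_i(x))$, and so differs from $\beta_w(x)$. By \eqref{ultra} and \eqref{inc}, $\Delta_i(q,w)=\min\{\alpha,\beta_w(x)\}\in E_k(A)\cap\delta_i$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent{\bf Claim 2.} Let $S$ be large, let $g_1,\dots,g_n:S\to2^\omega$ have small fibres, and let $k<\omega$. There are $l\geq k$ and large $S_0,S_1\subseteq S$ such that, for every $r$, the map $x\mapsto g_r(x)\res l$ is constant on $S_0$ and on $S_1$, with different values.

\begin{proof}[Proof of Claim 2]
Let $S(x,l)=\{x'\in S:g_r(x')\res l=g_r(x)\res l\text{ for all }r\}$. There are only countably many such sets, so the union of the small ones is small. Choose $x_0$ and then $x_1$ in $S$ outside this union, with $g_r(x_0)\neq g_r(x_1)$ for all $r$. For large $l$, the sets $S(x_0,l)$ and $S(x_1,l)$ are as required.
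\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

We now define large sets $Q_s$ for $s\in2^{<\omega}$, starting with $Q_\emptyset=Q$. Given $Q_s$, apply Claim 1 to it with $i=m+|s|$, obtaining $Q'_s$, $w_s$ and $g_{s,1},\dots,g_{s,n_s}$. Then apply Claim 2 to $Q'_s$, with $k=|s|$ and all the functions $g_{s',r}$ for $s'\subseteq s$, obtaining $Q_{s^\frown0}$ and $Q_{s^\frown1}$.

If $s\subseteq b\in2^\omega$ and $r\leq n_s$, the values of $g_{s,r}$ on the sets $Q_{b\res k}$ converge to a real $a_{s,r}(b)$. More precisely,
$$g_{s,r}(x)\res k=a_{s,r}(b)\res k\quad\text{for }k\geq|s|\text{ and }x\in Q_{b\res(k+1)}.$$
By construction $a_{s,r}$ is a continuous injection on $\{b:s\subseteq b\}$. Let $\varphi(b)=\langle(t_i,A_i):i\geq m\rangle$, where, for $s=b\res(i-m)$,
$$t_i=f_i(w_s)\res\delta_i\quad\text{and}\quad A_i=(a_{s,1}(b),\dots,a_{s,n_s}(b)).$$
Claim 1, applied to each $i$ with $m\leq i\leq k$, shows that
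\begin{equation}\label{catch}
\text{if }x\in Q_{b\res(k+1)},\text{ then }N_l(x)\subseteq N_k(\varphi(b))\text{ for all large }l.
\end{equation}
In particular $N_k(\varphi(b))\neq\emptyset$, so $\varphi(b)$ is a code with support $R$. The map $\varphi$ is continuous, and it is thin because each of the countably many maps $a_{s,r}$ is injective.

By (K1) there is $b$ with $y=\varphi(b)\in K$. Then $y\in L$, and by \eqref{catch} each $U_k(y)$ contains the large set $Q_{b\res(k+1)}$.
\end{proof}

A set of size $\mu$ is a countable union of smaller sets, and a countable union of Lindel\"of subspaces is Lindel\"of. So the last three lemmas give the following.

\begin{theorem}\label{space}
If $\mu<\mathfrak c$ and there is a frame on $Z$, then there is a first-countable almost discretely Lindel\"of Hausdorff space $X\supseteq Z$ with $|X\setminus Z|\leq\mathfrak c$ and $s(X)\leq\mu$.
\end{theorem}

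We turn to the forcing. From here to the end of the proof of Theorem \ref{mainthm}, the ground model $V$ satisfies GCH and $\theta=\mu^{++}$. We will add a frame on $\theta$.

Let $\mathbb P_i$ consist of the quadruples $p=(Y^p,\delta^p,f^p,\preceq^p)$ such that:
\begin{enumerate}
\item[(i)] $Y^p\in[\theta]^{<\lambda_i}$, $\delta^p<\lambda_i$, and $f^p:Y^p\to2^{\delta^p}$ is injective;
\item[(ii)] $\preceq^p$ is a partial order on $Y^p$, and $x\preceq^py$ implies $x\leq y$;
\item[(iii)] if $x\neq y$ have a common $\preceq^p$-upper bound, then $\Delta(f^p(x),f^p(y))$ is odd.
\end{enumerate}
Put $q\leq p$ if $Y^q\supseteq Y^p$, $\delta^q\geq\delta^p$, $f^q(x)\supseteq f^p(x)$ for $x\in Y^p$, and $\preceq^q$ agrees with $\preceq^p$ on $Y^p$. A decreasing sequence of length less than $\lambda_i$ has an obvious lower bound, which we call its \emph{union}. We can always increase $\delta^p$ by appending zeros. We can also add any new point to $Y^p$, by giving it a new sequence and making it incomparable with the old points.

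Call $p,q\in\mathbb P_i$ \emph{twins via $\pi$} if $\delta^p=\delta^q$ and $\pi:Y^p\to Y^q$ is a bijection that fixes $Y^p\cap Y^q$ pointwise, carries $\preceq^p$ onto $\preceq^q$, and satisfies $f^q\circ\pi=f^p$. In this case let $\rho:Y^p\cup Y^q\to Y^p$ be the identity on $Y^p$ and $\pi^{-1}$ on $Y^q$. For $\delta^p\leq\gamma<\lambda_i$ let $f^\gamma(x)\in2^{\gamma+1}$ extend $f^p(\rho(x))$ by zeros, except that $f^\gamma(x)(\gamma)=1$ when $x\notin Y^p$. For $x\neq y$ we have
\begin{equation}\label{split}
\Delta(f^\gamma(x),f^\gamma(y))=
\begin{cases}
\Delta(f^p(\rho(x)),f^p(\rho(y)))&\text{if }\rho(x)\neq\rho(y),\\
\gamma&\text{if }\rho(x)=\rho(y).
\end{cases}
\end{equation}

\begin{lemma}\label{twins}
Let $p,q\in\mathbb P_i$ be twins via $\pi$.
\begin{enumerate}
\item[(a)] If $u\in Y^p$ and $u<\pi(u)$, then $p$ and $q$ have a common extension in which $u\preceq\pi(u)$.
\item[(b)] If $Y^p\cap Y^q$ is an initial segment of both $Y^p$ and $Y^q$, then $(Y^p\cup Y^q,\gamma+1,f^\gamma,{\preceq^p}\cup{\preceq^q})$ is a common extension of $p$ and $q$ whenever $\delta^p\leq\gamma<\lambda_i$.
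\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $f^\gamma$ with $\gamma$ odd, and let $\preceq$ be the transitive closure of ${\preceq^p}\cup{\preceq^q}\cup\{(u,\pi(u))\}$. It is contained in the order of the ordinals, so (ii) holds. The retraction $\rho$ maps $\preceq$ into $\preceq^p$, and $\pi\circ\rho$ maps it into $\preceq^q$. Hence $\preceq$ agrees with $\preceq^p$ on $Y^p$ and with $\preceq^q$ on $Y^q$. If $x$ and $y$ have a common upper bound, then so do $\rho(x)$ and $\rho(y)$ in $p$, and (iii) follows from \eqref{split}.

(b) By (ii), the predecessors of a point of $Y^p$ in ${\preceq^p}\cup{\preceq^q}$ are just its $\preceq^p$-predecessors, and likewise for $q$. So this relation is a partial order, and (iii) is inherited from $p$ and $q$.
\end{proof}

To obtain (F4) we use only a part of the full product of the $\mathbb P_i$. Fix $n<\omega$. For $r\in\prod_{i\geq n}\mathbb P_i$, write $Y^r_i$, $\delta^r_i$, $f^r_i$ and $\Delta^r_i$ for the data of its $i$-th coordinate, and put $Y^r=\bigcup_{i\geq n}Y^r_i$. A \emph{witness} for $r$ is a pair of functions $h:Y^r\to\omega\setminus n$ and $F:Y^r\to[Y^r]^{<\omega}$ such that:
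\begin{itemize}
\item $x\in F(x)\subseteq Y^r_i$ for all $x\in Y^r$ and $i\geq h(x)$;
\item $(*)$ holds for $\Delta^r_i$ whenever $x\neq y$ and $i\geq\max\{h(x),h(y)\}$.
\end{itemize}
Let $\mathbb Q_n$ be the set of all $r$ that have a witness and satisfy $Y^r\neq\emptyset$. Put $r'\leq r$ if $r'$ extends $r$ in every coordinate and
\begin{equation}\label{tail}
\begin{gathered}
\text{for every }y\in Y^{r'}\text{ there is }v\in Y^r\text{ such that}\\
f^r_i(v)\subseteq f^{r'}_i(y)\text{ for all but finitely many }i.
\end{gathered}
\end{equation}
This relation is transitive. A decreasing sequence in $\mathbb Q_n$ is \emph{continuous} if each term with limit index is the coordinatewise union of the preceding terms.

\begin{lemma}\label{qlemma}
Let $n<\omega$.
\begin{enumerate}
\item[(a)] If $r'\leq r$ in $\mathbb Q_n$, every witness for $r$ extends to a witness for $r'$.
\item[(b)] The union of a continuous decreasing sequence in $\mathbb Q_n$ of length less than $\lambda_n$ belongs to $\mathbb Q_n$ and is a lower bound of the sequence.
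\item[(c)] Among any $\theta$ conditions of $\mathbb Q_n$, there are $\theta$ that are pairwise compatible.
\item[(d)] If $B\in[\theta]^{<\lambda_n}$, then $\{r:B\subseteq Y^r\}$ is dense in $\mathbb Q_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(h,F)$ and $(h',F')$ be witnesses for $r$ and $r'$. For $y\in Y^{r'}\setminus Y^r$ choose $v_y\in Y^r$ and $j_y$ such that $f^r_i(v_y)\subseteq f^{r'}_i(y)$ for all $i\geq j_y$. Extend $h$ and $F$ by
$$h(y)=\max\{h'(y),h'(v_y),h(v_y),j_y\},\qquad F(y)=F'(y)\cup F(v_y).$$
The first requirement on a witness is clear, and so is $(*)$ for two old points or two new points. Let $x$ be old, $y$ new, and $i\geq h(x),h(y)$. If $x=v_y$, then $\Delta^{r'}_i(x,y)$ is even because $i\geq h'(x),h'(y)$, and we can take $w=x$. If $x\neq v_y$, then $\Delta^r_i(x,v_y)<\delta^r_i\leq\Delta^{r'}_i(v_y,y)$. So $\Delta^{r'}_i(x,y)=\Delta^r_i(x,v_y)$, and $(*)$ for $x,y$ follows from $(*)$ for $x,v_y$.

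(b) Choose an increasing chain of witnesses for the terms, using (a) at successor steps and taking unions at limit steps. The union of this chain is a witness for the union of the sequence. Every point of the union occurs in some term, so \eqref{tail} holds.

(c) Each $Y^r$ has size at most $\mu$, and $(\mu^+)^\mu=\mu^+$. So we may assume that the sets $Y^r$ form a $\Delta$-system. The root is bounded in $\theta$, so after discarding at most $\mu^+$ conditions it is an initial segment of each $Y^r$. There are only $2^\mu=\mu^+$ isomorphism types of conditions. Hence we may assume that, for any two of our conditions $r$ and $r'$, there is an increasing bijection $\pi:Y^r\to Y^{r'}$ whose restrictions make $r$ and $r'$ twins in every coordinate.

Amalgamate each coordinate by Lemma \ref{twins}(b), using an \emph{even} ordinal $\gamma$. Let $\rho:Y^r\cup Y^{r'}\to Y^r$ be the identity on $Y^r$ and $\pi^{-1}$ on $Y^{r'}$. Given a witness $(h,F)$ for $r$, put
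\begin{equation}\label{newwit}
h^*(x)=h(\rho(x)),\qquad F^*(x)=F(\rho(x))\cup\{x\}.
\end{equation}
This is a witness for the amalgam. Indeed, by \eqref{split}, if $\rho(x)\neq\rho(y)$ then $(*)$ is inherited from the pair $\rho(x),\rho(y)$. If $\rho(x)=\rho(y)$, it holds with $w=\rho(x)$ because $\gamma$ is even. Finally, \eqref{tail} holds over $r$ with $v=\rho(y)$, and over $r'$ with $v=\pi(\rho(y))$.

(d) By (b) it is enough to add a single point $z\notin Y^r$. Fix a witness $(h,F)$ and $v\in Y^r$. Let $\rho$ be the identity on $Y^r$, and let $\rho(z)=v$. In each coordinate $i\geq h(v)$ add $z$, incomparable with all old points, and use the formula defining $f^\gamma$ with an even $\gamma\geq\delta^r_i$. As in (c), \eqref{newwit} is a witness for the result, and \eqref{tail} holds.
\end{proof}

Let $\mathbb C$ be a ccc poset of size $\mu^+$ forcing Martin's Axiom and $\mathfrak c=\mu^+$ (see \cite[Chapter 16]{Je}). We force with $\mathbb C\times\mathbb Q_0$. Put $\mathbb L_n=\mathbb C\times\prod_{i<n}\mathbb P_i$.

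Every point of a condition of $\mathbb Q_0$ occurs in all but finitely many coordinates. So $\mathbb Q_0$ can be identified, as a poset, with the set of pairs $(p,r)\in\prod_{i<n}\mathbb P_i\times\mathbb Q_n$ such that all points occurring in $p$ belong to $Y^r$. This set is dense by Lemma \ref{qlemma}(d). Thus $\mathbb C\times\mathbb Q_0$ is dense in $\mathbb L_n\times\mathbb Q_n$, and a generic filter $G$ for it induces a generic filter $G_n$ for each $\mathbb L_n$.

\begin{lemma}\label{edge}
Let $p_\xi\in\mathbb L_{k+1}$, for $\xi<\lambda_k^+$, and let $u_\xi$ be distinct ordinals such that $u_\xi$ occurs in the $\mathbb P_i$-coordinate of $p_\xi$ for all $i\leq k$. Then for some $\xi\neq\eta$ there is a common extension of $p_\xi$ and $p_\eta$ in which $u_\xi\preceq u_\eta$ in every coordinate $i\leq k$. In particular, $\mathbb L_{k+1}$ is $\lambda_k^+$-cc.
\end{lemma}

\begin{proof}
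We have $\lambda_k^{<\lambda_k}=\lambda_k$. By the $\Delta$-system lemma and a count of isomorphism types, we may assume that any two conditions $p_\xi,p_\eta$ are twins in each coordinate $i\leq k$, via a map sending $u_\xi$ to $u_\eta$. As $\mathbb C$ is ccc, two of them have compatible $\mathbb C$-coordinates. Name these so that $u_\xi<u_\eta$ and apply Lemma \ref{twins}(a). The last assertion follows because any $\lambda_k^+$ conditions can be extended to satisfy the hypothesis.
\end{proof}

So $\mathbb L_n$ is $\lambda_n$-cc for every $n$. The next lemma is Easton's lemma, whose usual proof needs only continuous sequences.

\begin{lemma}\label{easton}
Every sequence of ordinals of length less than $\lambda_n$ in $V[G]$ belongs to $V[G_n]$.
\end{lemma}

\begin{proof}
Let $\dot g$ be an $\mathbb L_n\times\mathbb Q_n$-name for a sequence of ordinals of length $\nu<\lambda_n$, and let $r\in\mathbb Q_n$. We build a continuous decreasing sequence below $r$. For each $\alpha<\nu$ in turn, we enlarge an antichain of $\mathbb L_n$ one element at a time until it is maximal. At each step we choose the new element $p$ and the next term $r'$ so that $(p,r')$ decides $\dot g(\alpha)$. Since $\lambda_n$ is regular and $\mathbb L_n$ is $\lambda_n$-cc, this takes fewer than $\lambda_n$ steps. Lemma \ref{qlemma}(b) lets us pass the limit steps and gives a lower bound, which forces that $\dot g$ can be read off from $G_n$.
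\end{proof}

\begin{theorem}\label{mainthm}
Assume GCH. Let $\lambda$ be a regular uncountable cardinal and let $\mu>\lambda$ be a cardinal of countable cofinality. There is a cofinality-preserving generic extension in which:
\begin{enumerate}
\item[(a)] $\mathfrak c=\mu^+$ and $2^\lambda=2^{\mathfrak c}=\mu^{++}$;
\item[(b)] $\mathrm{MA}_\nu$ holds, and so $2^\nu=\mathfrak c$, for every infinite $\nu<\lambda$;
\item[(c)] there is a first-countable almost discretely Lindel\"of Hausdorff space of cardinality $2^{\mathfrak c}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose the cardinals $\lambda_i$ with $\lambda_0=\lambda$, and let $G$ be generic for $\mathbb C\times\mathbb Q_0$.

Let $\nu$ be regular and uncountable in $V$. If $\nu<\mu$, take the least $n$ with $\nu\leq\lambda_n$. Then $\mathbb L_n$ is $\nu$-cc, so $\nu$ stays regular by Lemma \ref{easton}. If $\mu^+$ became singular, its cofinality would be less than some $\lambda_n$, and it would already be singular in $V[G_n]$, which is impossible. If $\nu\geq\theta$, use that $\mathbb C\times\mathbb Q_0$ is $\theta$-cc by Lemma \ref{qlemma}(c). So cofinalities are preserved.

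By Lemma \ref{easton}, all bounded subsets of $\lambda$ lie in $V[G_0]$, which satisfies Martin's Axiom and $\mathfrak c=\mu^+$. Hence $\mathfrak c=\mu^+$ in $V[G]$. Since $\mathrm{MA}_\nu$ need only be checked for posets of size at most $\nu$, we also get (b). The forcing has size $\theta$ and is $\theta$-cc, and $\theta^{\mu^+}=\theta$ in $V$, so $2^{\mathfrak c}=\theta$.

The $\mathbb P_i$-coordinates of $G$ give an injection $f_i:\theta\to2^{\lambda_i}$ and a partial order $\preceq_i$ on $\theta$. In particular $2^\lambda\geq\theta$, which completes (a). We check that these objects form a frame. We have $T_i\subseteq(2^{<\lambda_i})^V$, so (F1) holds, and (F2) follows from (iii).

If (F3) fails for $k$, there is a set $D$ of $\lambda_k^+$ pairwise $\sqsubseteq_k$-incomparable points. Since $\lambda_k^+<\lambda_{k+1}$, it belongs to $V[G_{k+1}]$, as does $\sqsubseteq_k$. Let $p\in\mathbb L_{k+1}$ force that $\dot D$ is such a set. In $V$ we can choose distinct ordinals $u_\xi$ and conditions $p_\xi\leq p$, for $\xi<\lambda_k^+$, such that $p_\xi$ forces $u_\xi\in\dot D$ and $u_\xi$ occurs in every $\mathbb P_i$-coordinate of $p_\xi$. Lemma \ref{edge} gives a contradiction.

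For (F4), let $B\subseteq\theta$ have size less than $\lambda_n$. By Lemma \ref{easton} and the $\lambda_n$-cc of $\mathbb L_n$, it is covered by a set in $V$ of size less than $\lambda_n$. By Lemma \ref{qlemma}(d), $B\subseteq Y^r$ for the $\mathbb Q_0$-coordinate $r$ of some condition in $G$. Any witness for $r$ is as required in (F4).

Now (c) follows from Theorem \ref{space}.
\end{proof}

A first-countable Hausdorff space is sequential and satisfies $\psi_c(X)\cdot t(X)=\omega$. Taking $\lambda=\aleph_1$ and $\mu=\aleph_\omega$, and recalling the positive result of \cite{BS}, we obtain:

\begin{corollary}
If ZFC is consistent, it does not decide whether every first-countable almost discretely Lindel\"of Hausdorff space has cardinality at most $\mathfrak c$, and it proves neither Theorem 8 nor Theorem 9 of \cite{BS} without an extra assumption.
\end{corollary}

\section{Odds and ends}

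The space of Theorem \ref{mainthm} cannot be Urysohn, by \cite[Corollary 7]{BS}. So the Urysohn axiom cannot be weakened to the Hausdorff axiom in that result. Also, Martin's Axiom implies $2^{<\mathfrak c}=\mathfrak c$ and hence rules out such a space, while Theorem \ref{mainthm}(b) shows that $\mathrm{MA}_{\aleph_1}$ does not.

We now show that the singular cardinal in our construction is unavoidable. The proof starts like that of \cite[Theorem 8]{BS}, and its third claim is a variant of an argument of \v Sapirovskii \cite{S}. We use the following fact from the proof of \cite[Theorem 4]{JSS}, stated as \cite[Lemma 1]{BS}: $hL(X)\leq\mathfrak c$ for every first-countable almost discretely Lindel\"of Hausdorff space $X$.

\begin{theorem}\label{posthm}
Let $\lambda$ be the least cardinal with $2^\lambda>\mathfrak c$. If $\mathfrak c<\lambda^{+\omega}$, then every first-countable almost discretely Lindel\"of Hausdorff space $X$ has cardinality at most $\mathfrak c$.
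\end{theorem}

\begin{proof}
We have $\omega<\lambda\leq\mathfrak c$ and $\mathfrak c^{<\lambda}=\mathfrak c$. Moreover $\lambda$ is regular, since otherwise $2^\lambda=(2^{<\lambda})^{\mathrm{cf}(\lambda)}=\mathfrak c$. Take an elementary submodel $M$ of some large $H(\chi)$ with $X\in M$, $|M|=\mathfrak c$, $\mathfrak c+1\subseteq M$ and $[M]^{<\lambda}\subseteq M$. Then $X\cap M$ is closed, because $M$ contains the limits of its convergent sequences. Suppose that there is a point $p\in X\setminus M$.

Let $\mathcal N$ be the family of open sets in $M$ that omit $p$, and call a set \emph{null} if it is contained in a member of $\mathcal N$. The family $\mathcal N$ covers $X\cap M$ and is closed under unions of fewer than $\lambda$ members. By elementarity $X\cap M$ is not null. Let $\{U_\beta:\beta<\kappa\}\subseteq\mathcal N$ be a cover of $X\cap M$ of least size. Then $\lambda\leq\kappa\leq\mathfrak c$, so $\kappa=\lambda^{+j}$ for some $j<\omega$, and $\kappa$ is regular. The closed sets
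$$H_\alpha=(X\cap M)\setminus\bigcup_{\beta<\alpha}U_\beta\qquad(\alpha<\kappa)$$
are not null, by the minimality of $\kappa$. Fix a base $\{O_n:n<\omega\}$ at $p$.

\noindent{\bf Claim 1.} If $B\in M$ is a subset of $X$ that misses some $\overline{O_n}$, then $B$ is null.

\begin{proof}[Proof of Claim 1]
The family of open sets whose closures miss $B$ belongs to $M$, and $p$ lies in its union. Since $hL(X)\leq\mathfrak c$, it has a subfamily in $M$ of size at most $\mathfrak c$ with the same union. This subfamily is a subset of $M$. So there is an open $O\in M$ with $p\in O$ and $B\subseteq X\setminus\overline O\in\mathcal N$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent{\bf Claim 2.} Each $H_\alpha$ has a countable subset whose closure is not null.

\begin{proof}[Proof of Claim 2]
Otherwise, for $\xi<\omega_1$ choose $W_\xi\in\mathcal N$ containing $\overline{\{x_\eta:\eta<\xi\}}$, and then $x_\xi\in H_\alpha\setminus\bigcup_{\eta\leq\xi}W_\eta$. The set $\{x_\xi:\xi<\omega_1\}$ is discrete, so it lies in a Lindel\"of subspace and has a complete accumulation point. By first countability this point belongs to some $W_\xi$. But $W_\xi$ contains only countably many of the $x_\eta$.
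\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

\noindent{\bf Claim 3.} For each $n$ there are $A_n\subseteq\overline{O_n}\cap M$ of size less than $\kappa$ and $\alpha<\kappa$ such that $\overline{O_n}\cap H_\alpha\subseteq\overline{A_n}$.

\begin{proof}[Proof of Claim 3]
Otherwise we can choose increasing ordinals $\alpha_\xi<\kappa$ and points $x_\xi\in(\overline{O_n}\cap H_{\alpha_\xi})\setminus\overline{\{x_\eta:\eta<\xi\}}$, for $\xi<\kappa$, with $x_\xi\notin H_{\alpha_{\xi+1}}$. These points form a discrete set, which lies in a Lindel\"of subspace $L$. The set $L\cap M$ is closed in $L$, so it is covered by countably many $U_\beta$ and misses some $H_\alpha$. This is impossible, as $x_\xi\in H_\alpha$ for large $\xi$.
\renewcommand{\qedsymbol}{$\triangle$}
\end{proof}

Fix one $\alpha$ that works for all $n$, and let $A=\bigcup_nA_n$. There is a family $\mathcal A\subseteq[A]^{<\lambda}$ of size less than $\kappa$ such that every countable subset of $A$ lies in a member of $\mathcal A$. Indeed, if $|A|<\lambda$ take $\{A\}$. If $|A|=\lambda^{+l}$, an easy induction on $l$ gives such a family of size $|A|$.

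For $C\in\mathcal A$, let $\Lambda_C$ be the set of all $y\in X$ such that for every open $U\ni y$ there is $n$ with $A_n\cap C\subseteq\overline U$. This set is closed and contains $p$. It belongs to $M$ because the sequence $\langle A_n\cap C:n<\omega\rangle$ does. So $X\setminus\Lambda_C\in\mathcal N$, and by the minimality of $\kappa$ there is $y\in X\cap M$ that lies in every $\Lambda_C$.

For each open $U\ni y$ there is $n$ with $A_n\subseteq\overline U$. Otherwise pick $a_n\in A_n\setminus\overline U$ for all $n$, and $C\in\mathcal A$ containing these points; then $y\notin\Lambda_C$.

By Claim 2 there is a separable closed set $H\subseteq H_\alpha$ that is not null, and $H\in M$. Let $\mathcal B\subseteq M$ be a countable base at $y$. For $U\in\mathcal B$ there is $n$ with $H\cap\overline{O_n}\subseteq\overline{A_n}\subseteq\overline U$, so $H\setminus\overline U$ is null by Claim 1. As $X$ is Hausdorff, $H\subseteq\{y\}\cup\bigcup_{U\in\mathcal B}(H\setminus\overline U)$. Hence $H$ is null, a contradiction.
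\end{proof}

The continuum cannot equal $\lambda^{+\omega}$, so the first value that Theorem \ref{posthm} leaves out is $\lambda^{+\omega+1}$. Theorem \ref{mainthm} with $\mu=\lambda^{+\omega}$ gives a counterexample with exactly this value, for any prescribed regular uncountable $\lambda$.

In all our models the continuum is the successor of a cardinal of countable cofinality. The reason is that the proof of Lemma \ref{qlemma}(c) needs the root of the $\Delta$-system to be an initial segment, which restricts us to $\theta=\mu^{++}$.

\begin{question}
Is it consistent with $\mathfrak c=\aleph_{\omega+2}$ that there is a first-countable almost discretely Lindel\"of Hausdorff space of cardinality greater than $\mathfrak c$?
\end{question}

\begin{question}
Does Theorem \ref{posthm} hold for sequential spaces of pseudocharacter at most $\mathfrak c$?
\end{question}

\end{document}
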